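\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\newcommand{\integers}{\mathbb{Z}}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[C(6) groups and $F_2\times F_2$]{A short proof that C(6) groups contain no $F_2\times F_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bigdely and Wise that $F_2\times F_2$ does not embed in a C(6) group. The proof examines a single torus, spanned by one commutator from each factor.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the following theorem of Bigdely and Wise \cite{BW13}:

\begin{main}
No subgroup of a group with a C(6) presentation is isomorphic to $F_2\times F_2$.
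\end{main}

The presentation may be infinite, and its relators may be proper powers. The same proof excludes every direct product of two nonabelian torsion-free groups.

The C(6) condition is a form of nonpositive curvature modelled on the hexagonal tiling of the plane. Nonpositive curvature alone does not explain the theorem. For instance, finitely presented C(6) groups are systolic by a result of Wise (see \cite{OP18}), but Elsner and Przytycki showed that $F_2\times F_2$ is systolic as well \cite{EP13}.

Bigdely and Wise represent each $F_2\times\integers$ subgroup by a ``bitorus'', which is assembled from tori and an annular diagram and comes in three types. They show by a case analysis that no compact complex with fundamental group $F_2$ has a locally convex map to a bitorus. They then produce such a complex by intersecting one bitorus with an iterated thickening of another.

Our proof needs no bitori, annular diagrams or thickenings, and avoids that case analysis. Choose nontrivial commutators $u$ and $v$ in the two factors. They span a torus tiled by hexagons. Since $u$ is a commutator, this torus is null-homologous in the centralizer of $v$, so its hexagons cancel in pairs. This forces $v$ to translate along a band of hexagons, and by symmetry so does $u$. If we draw $v$ vertically, then $u$ climbs by half a hexagon at every column, or descends at every column. But the same cancellation shows that the total climb is zero.

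The contribution of this note is that cancellation argument. The preliminary material is essentially known, and we prove it from van Kampen's Lemma and Greendlinger's Lemma. Asphericity goes back to Lyndon \cite{Lyn66}. Flat planes in C(6) complexes are studied in \cite{IS98,BW13}, and Duda has proved a flat torus theorem for these complexes \cite{Dud26}. Lemmas~\ref{lem:embed} and~\ref{lem:long} adapt arguments from \cite[\S3, \S4]{BW13}, where it is also observed that two periodic honeycombs intersect along bands.

In Section~\ref{sec:sc} we fix terminology and draw two consequences of Greendlinger's Lemma. In Section~\ref{sec:honey} we construct honeycombs, and in Section~\ref{sec:convex} we see how two of them intersect. Section~\ref{sec:mr} contains the cancellation argument.

\section{Small-cancellation theory}\label{sec:sc}

Our references are \cite{LS77} and \cite{MW02}. Complexes are combinatorial, and the attaching maps of their $2$-cells are immersions. For a presentation, this is the usual requirement that relators be cyclically reduced.

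\begin{defn}[Piece, C(6), long path]
A \emph{boundary path} of a $2$-cell $R$ is a closed path going once around $\partial R$. A nontrivial immersed path that runs along $\partial R$ determines the boundary path with the same starting point and direction. The path is a \emph{piece} if it runs along boundaries of $2$-cells in two ways that determine different closed paths in the complex. Inverses and nontrivial subpaths of pieces are pieces.

A $2$-complex is C(6) if no boundary path is a concatenation of fewer than six pieces, and a presentation is C(6) if its standard $2$-complex is. A nontrivial path is \emph{long} if it is neither a piece nor a concatenation of two pieces.
\end{defn}

\begin{conv}
Throughout, $G$ is the fundamental group of a connected C(6) complex. We obtain $X$ from the universal cover by identifying $2$-cells that have a common boundary path. Thus $X$ is a simply connected C(6) complex, and $G$ acts on $X$, freely on the vertices. Cell stabilizers are finite, so $X\to X/K$ is a covering map for every torsion-free subgroup $K\leq G$.
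\end{conv}

\begin{defn}[Area, spur, shell]
By van Kampen's Lemma, each closed path $\gamma$ in $X$ is the boundary cycle of a \emph{disc diagram} $D\to X$, where $D$ is a finite contractible planar $2$-complex. The least number of $2$-cells in such a diagram is $\Area(\gamma)$. It is unchanged by free homotopy in $X^1$. In a diagram of least area, each internal arc along which $2$-cells meet maps to a piece.

A \emph{spur} of $D$ is an edge ending at a vertex of valence $1$, its \emph{tip}. An \emph{$i$-shell} is a $2$-cell whose boundary consists of $i$ internal arcs and one subpath of the boundary cycle of $D$, its \emph{outer path}.
\end{defn}

We use Greendlinger's Lemma in the form given in \cite[Thm~9.4]{MW02}.

\begin{thm}[Greendlinger's Lemma]\label{thm:green}
A disc diagram $D\to X$ of least area satisfies one of the following:
\begin{enumerate}
\item $D$ is a single vertex or a single $2$-cell.
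\item $D$ has at least three cells that are spurs or $i$-shells with $i\leq 3$.
\item $D$ has two cells that are spurs or $i$-shells with $i\leq 1$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:bigon}
Let $\alpha\neq\beta$ be immersed paths in $X$ with the same endpoints, one of which may be trivial. Then some $2$-cell has a boundary path $QS^{-1}$ such that $Q$ is a long subpath of $\alpha$ or of $\beta$, and replacing $Q$ by $S$ decreases $\Area(\alpha\beta^{-1})$.
\end{lem}

\begin{proof}
Discard any common initial and terminal segments, and let $D$ be a least area diagram for $\alpha\beta^{-1}$. It suffices to find a $2$-cell of $D$ that shares a long subpath $Q$ with $\alpha$ or $\beta$, since removing the interiors of this cell and of $Q$ gives the smaller diagram. If $D$ is a single $2$-cell, then $\alpha$ or $\beta$ is long by C(6).

Otherwise, mark the points of the boundary cycle where $\alpha$ and $\beta$ join. There is one mark if one of the paths is trivial. If neither is trivial, there are two marks and no spurs, as the cycle is then immersed. If an $i$-shell with $i\leq3$ has no mark in the interior of its outer path, then that path is long by C(6), and we are done.

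So suppose that each such shell uses up a mark. The tip of a spur does too. By Theorem~\ref{thm:green} there are then two marks, and two $i$-shells with $i\leq1$ having one mark each. The mark cuts the outer path of such a shell into two parts, and one part is long because $2+2+1<6$.
\end{proof}

\begin{lem}\label{lem:embed}
Let $\Gamma\to X^1$ be an immersion of a connected graph. Suppose that whenever $QS^{-1}$ is a boundary path with $Q$ long, each lift of $Q$ to $\Gamma$ extends to a closed lift of $QS^{-1}$. Then $\Gamma\to X^1$ is injective. In particular, the boundary of each $2$-cell of $X$ is embedded.
\end{lem}

\begin{proof}
If not, some non-closed immersed path in $\Gamma$ maps to a closed path $\alpha$. Choose it with $\Area(\alpha)$ minimal, and apply Lemma~\ref{lem:bigon} with $\beta$ trivial. The replacement of $Q$ by $S$ can be performed in $\Gamma$, and after removing backtracks this contradicts minimality. The hypothesis holds for $\Gamma=\partial R$ because a long path is not a piece.
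\end{proof}

It follows that in $X$, and hence in $X/K$ for torsion-free $K$, a path is a piece as soon as it runs along boundaries of $2$-cells in two different ways.

\section{Honeycombs}\label{sec:honey}

In this section we show that each $\integers^2$ subgroup of $G$ preserves an embedded hexagonal tiling.

\begin{defn}[Honeycomb]
Let $E$ be the tiling of the plane by regular hexagons, with each \emph{side} subdivided into finitely many edges. Its vertices of valence $3$ are \emph{corners}. A \emph{honeycomb} is a combinatorial map $E\to X$ that sends each side to a piece. Any two edges at a vertex of $E$ are consecutive in some hexagon, so $E^1\to X^1$ is an immersion.
\end{defn}

The next proof is the standard Euler characteristic count for pictures, in the sense of \cite{Rou79}.

\begin{lem}\label{lem:torus}
The complex $X$ is contractible. For each subgroup $\Lambda\cong\integers^2$ of $G$ there is a $\Lambda$-equivariant honeycomb $E\to X$, where $\Lambda$ acts on $E$ as a lattice of translations.
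\end{lem}

\begin{proof}
Let $f\colon\Sigma\to Y$ be either an essential map from a sphere to $Y=X$, or a map from a torus to $Y=X/\Lambda$ inducing an isomorphism on $\pi_1$. In neither case is $f$ homotopic into the graph $Y^1$. By transversality, we may assume that $f$ maps $n\geq1$ disjoint discs by characteristic maps of $2$-cells, and maps the rest of $\Sigma$ to $Y^1$ so that the preimage of the edge midpoints consists of disjoint arcs and circles. Choose $f$ in its homotopy class with $n$ minimal.

Suppose that the two ends of an arc correspond to the same point on the boundary of the same $2$-cell $R$. Then they lie on different discs. These discs and a thin strip around the arc form a disc on which $f$ factors through $R$, with boundary going to $\partial R$ minus a point. A homotopy therefore removes both discs, contrary to minimality. Consequently each family of parallel arcs is dual to a piece.

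Ignore the circles, and regard the discs and arcs as the vertices and edges of a graph $\Delta\subset\Sigma$. No complementary region is a monogon, as attaching maps are immersions. Let $b$ be the number of bigons, $r$ the number of other regions that are discs, and $c$ the number of angles at vertices of $\Delta$ that do not lie in bigons. Then $\Delta$ has $b+c/2$ edges. We have $c\geq 3r$, and $c\geq 6n$ by C(6). Hence
\[
0\leq\chi(\Sigma)\leq n-\Bigl(b+\frac c2\Bigr)+(b+r)\leq\frac c6-\frac c2+\frac c3=0.
\]
So $\Sigma$ is not a sphere. Thus $\pi_2X=0$, and the simply connected $2$-complex $X$ is contractible.

For the torus, equality shows that every region is a bigon or a triangle, and that each vertex has exactly six angles in triangles. The cell structure dual to $\Delta$ thus consists of subdivided hexagons, three around each corner. It maps combinatorially to $Y$, inducing $f_*$ and sending sides to pieces. Making the hexagons regular gives a flat torus, whose universal cover is the required honeycomb.
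\end{proof}

\begin{lem}\label{lem:long}
Let $E\to X$ be a honeycomb. If a path $Q$ in $E$ maps to a long subpath of a boundary path of a $2$-cell $R$, then $Q$ runs along a hexagon that maps to $R$. Moreover, $E\to X$ is an embedding.
\end{lem}

\begin{proof}
We first find a nontrivial subpath of $Q$ that lies on a hexagon $H$ and does not map to a piece. If $Q$ passes through three corners, it contains two consecutive sides, and these will do by C(6). Otherwise $Q$ is a concatenation of at most two paths, each with at most one corner in its interior. Each lies on a hexagon, and one of them is not a piece since $Q$ is long.

It follows that $H$ maps to $R$. As $E^1\to X^1$ is an immersion, all of $Q$ runs along $\partial H$. Now $E^1$ embeds by Lemma~\ref{lem:embed}, and hence so does $E$.
\end{proof}

From now on we regard honeycombs as subcomplexes of $X$.

\section{Convexity}\label{sec:convex}

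In this section we show that the intersection of two honeycombs is convex in each of them.

\begin{defn}[Wall, band, geodesic]
A \emph{wall} of a honeycomb is a straight line through the centres of two adjacent hexagons. The hexagons centred on a wall form a \emph{band}, which is bounded by two \emph{zigzags}. A \emph{geodesic} is a path between two corners that uses as few sides as possible.

The walls cut the plane into triangles containing one corner each, and the sides join the corners of adjacent triangles. By following a generic straight segment, we see that the number of sides in a geodesic equals the number of walls separating its endpoints.
\end{defn}

The move used in the next proof is the braid move familiar from Coxeter groups.

\begin{lem}\label{lem:convex}
Let $E$ and $E'$ be honeycombs. If a geodesic $\alpha$ of $E$ has both endpoints in $E'$, then it lies in $E'$.
\end{lem}

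\begin{proof}
Let $\beta$ be an immersed path in $E'$ with the same endpoints. We use induction on $\Area(\alpha\beta^{-1})$. We may assume $\alpha\neq\beta$, so Lemma~\ref{lem:bigon} provides a $2$-cell $R$ with boundary path $QS^{-1}$.

If $Q$ is a subpath of $\beta$, then $R\subset E'$ by Lemma~\ref{lem:long}. Replace $Q$ by $S$, remove backtracks, and apply the inductive hypothesis.

If $Q$ is a subpath of $\alpha$, then $R$ is a hexagon of $E$. Being long, $Q$ shares edges with at least three consecutive sides of $R$. The geodesic $\alpha$ traverses these sides completely, so there are exactly three. Exchanging them for the other three gives a geodesic $\alpha'$, which is also the result of replacing $Q$ by $S$ and removing backtracks. By induction $\alpha'\subset E'$. Three consecutive sides form a long path by C(6), so $R\subset E'$ by Lemma~\ref{lem:long}. Hence $\alpha\subset E'$.
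\end{proof}

\begin{lem}\label{lem:band}
Let $E$ and $E'$ be honeycombs with a common hexagon $H$. Suppose that $v\in G$ preserves both, and acts on $E$ as a nontrivial translation. If $v$ is parallel to a wall of $E$, then $E'$ contains the band of $E$ through $H$ parallel to $v$. Otherwise $E'$ contains $E$.
\end{lem}

\begin{proof}
Let $y$ be any corner of that band in the first case, and any corner of $E$ in the second. Choose a corner $x$ of $H$ such that no wall parallel to $v$ separates $x$ from $y$. For large $n$, each of the finitely many walls separating $x$ from $y$ then separates $v^{-n}x$ from $v^nx$. So a wall with $v^{-n}x$ and $v^nx$ on the same side has their midpoint $x$, and also $y$, on that side. Counting walls, we see that $y$ lies on a geodesic from $v^{-n}x$ to $v^nx$. Thus $y\in E'$ by Lemma~\ref{lem:convex}. The sides joining these corners lie in $E'$ by the same lemma, and the hexagons do by Lemma~\ref{lem:long}.
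\end{proof}

\section{Main Result}\label{sec:mr}

The Main Theorem is the case $A=B=F_2$ of the following:

\begin{thm}\label{thm:main}
If $A$ and $B$ are nonabelian torsion-free groups, then $A\times B$ does not embed in the C(6) group $G$.
\end{thm}

\begin{proof}
Suppose that $A\times B\leq G$, and choose nontrivial commutators $u=[a,a']\in A$ and $v=[b,b']\in B$. By Lemma~\ref{lem:torus}, the group $\Lambda=\langle u,v\rangle\cong\integers^2$ acts as a lattice of translations on a honeycomb $E\subset X$. Let $T=E/\Lambda$. Orient $E$, and draw it so that $v$ points upward. We will use the following observation twice:
\begin{itemize}
\item[$(*)$] If $g\in A$, and the images $x,gx,g^2x,\dots$ of some vertex all lie in a vertical strip of $E$ of finite width, then $g=1$.
\end{itemize}
Indeed, the strip contains finitely many $\langle v\rangle$-orbits of vertices, so $g^mx=v^nx$ for some $m>0$ and some $n$. Hence $g^m=v^n\in A\cap B=1$, and so $g=1$.

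\smallskip
\emph{Step 1: The hexagons of $T$ cancel in pairs.}
The complex $Y=X/(A\times\langle v\rangle)$ is aspherical by Lemma~\ref{lem:torus}. Write $T=\partial W\times S^1$, where $W$ is a torus with one hole, $\partial W$ represents $u$, and $S^1$ represents $v$. Since $u=[a,a']$ and $v$ commutes with $a$ and $a'$, the map $T\to Y$ extends over $W\times S^1$. So $T$ is null-homologous in $Y$. As $Y$ has no $3$-cells, the fundamental cycle of $T$ maps to the zero cellular chain.

We can therefore partition the hexagons of $T$ into pairs that map to the same $2$-cell of $Y$ with opposite orientations. Each pair is represented by two hexagons $H$ and $gH$ of $E$, where $g\in A\times\langle v\rangle$ and $g\colon H\to gH$ reverses orientation. After multiplying $g$ by a power of $v$, we have $g\in A$. Note that $g\neq1$, and that $g^{-1}E$ is a $v$-invariant honeycomb containing $H$.

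\smallskip
\emph{Step 2: Each of $u$ and $v$ is parallel to a wall.}
Suppose that $v$ is not, and consider a pair $H,gH$. Lemma~\ref{lem:band} gives $E\subset g^{-1}E$. So $g$ embeds $E$ in itself, taking hexagons to hexagons and corners to corners. It therefore agrees on the corners with an isometry of the plane. This isometry reverses orientation and commutes with $v$, so it is a reflection or glide reflection with vertical axis. This contradicts $(*)$. The argument for $u$ is the same, with $A$ and $B$ interchanged.

We call the vertical bands \emph{columns}. Each hexagon has a horizontal top side, as in Figure~\ref{fig:columns}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.5]
\foreach \j in {0,1,2}{
  \fill[gray!25,shift={(3,1.732*\j)}]
  (0:1)--(60:1)--(120:1)--(180:1)--(240:1)--(300:1)--cycle;}
\foreach \x/\y in {0/0,1.5/0.866,3/0,4.5/0.866,6/0}{
  \foreach \j in {0,1,2}{
  \draw[gray,shift={(\x,\y+1.732*\j)}]
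  (0:1)--(60:1)--(120:1)--(180:1)--(240:1)--(300:1)--cycle;}}
\draw[ultra thick] (-.5,.866)--(.5,.866)--(1,1.732)--(2,1.732)--(2.5,2.598)
  --(3.5,2.598)--(4,3.464)--(5,3.464)--(5.5,4.33)--(6.5,4.33);
\draw[->] (8.5,0)--(8.5,3.464) node[above]{$v$};
\draw[->] (8.5,0)--(11.5,1.732) node[right]{$u$};
\end{tikzpicture}
\caption{A column is shaded. The bold zigzag, parallel to $u$, alternately crosses a column and moves along a vertical zigzag, always in the same direction.}\label{fig:columns}
\end{figure}

\smallskip
\emph{Step 3: For each pair $H,gH$, the element $g$ maps the column of $H$ onto the column of $gH$, preserving up and down and exchanging left and right.}
Let $H_i$, for $i\in\integers$, be the hexagons of the column of $H$ in ascending order, and let $vH_i=H_{i+N}$. By Lemma~\ref{lem:band}, each $gH_i$ lies in $E$. The chain of adjacent hexagons $gH_i,\dots,gH_{i+N}=vgH_i$ rises by $N$ hexagons in $N$ steps, so every step goes straight up. Thus $g$ maps column onto column and top sides to top sides. Since it reverses orientation, it exchanges left and right.

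\smallskip
\emph{Step 4: A height function.}
The vertical zigzags of $E$ are pairwise disjoint and contain all the corners. There is a real function $t$ on their vertices such that:
\begin{enumerate}
\item $t$ strictly increases upward along each vertical zigzag, and $t(vx)=t(x)+1$;
\item if $g\in A$, and both $L$ and $gL$ are vertical zigzags of $E$, then $t(gx)=t(x)$ for all vertices $x$ of $L$.
\end{enumerate}
To construct $t$, call two vertical zigzags equivalent if an element of $A$ takes one to the other. That element is unique by $(*)$. Choose $t$ satisfying (1) on one zigzag in each class, and extend it by (2). Property (1) persists because $A$ commutes with $v$.

For a side $e$ with left endpoint $x$ and right endpoint $y$, put $\delta(e)=t(y)-t(x)$. This is invariant under $v$ by (1) and under $u$ by (2), so $\delta$ is defined on the sides of $T$.

\smallskip
\emph{Step 5: The contradiction.}
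By Step~3 and (2), the top sides of paired hexagons have opposite values of $\delta$. Each horizontal side is the top of exactly one hexagon, so $\delta$ sums to zero over the horizontal sides of $T$.

By Step~2 there are zigzags parallel to $u$, and they are not vertical. They consist of all the horizontal sides together with all the sides in one of the two slanted directions. In $T$ they form disjoint circles, each of which is the image of a path running rightward from a corner $x$ to $u^{\pm1}x$. The sum of $\delta$ around such a circle is $t(u^{\pm1}x)-t(x)=0$.

Subtracting, we find that $\delta$ sums to zero over the sides of $T$ in that slanted direction. But these sides lie on vertical zigzags, and from left to right they either all rise or all fall. By (1), their values of $\delta$ are all positive or all negative, which is a contradiction.
\end{proof}

\end{document}
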